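\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Ax}[Thm]{Axiom}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\renewcommand{\P}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cs}{_{\mathrm c}}
\newcommand{\Ra}{\Rightarrow}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spec}{Spec}

\title[Conjectures on independence of $\ell$]{A short proof of the
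equivalence of some conjectures on independence of $\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14F20 (primary); 14F30, 14C15, 14G15 (secondary)}
\keywords{\'Etale cohomology, Betti numbers, homological equivalence,
independence of $\ell$}

\begin{document}

\begin{abstract}
Van Dobben de Bruyn showed that over $\bar\F_p$, the compactly supported
$\ell$-adic Betti numbers of all varieties are independent of $\ell$
exactly when homological equivalence is. We give a short proof of his
theorem, including the versions for ranks of morphisms and for general Weil
cohomology theories. Two explicit constructions replace the long parts of
the original argument. A pair of disjoint projective bundles takes the
place of the Bertini theorems, and the double of a compactification takes
the place of the simplicial mapping cones.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
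\tableofcontents

\section*{Introduction}

Fix an algebraically closed field $k$ and a separated $k$-scheme $X$ of
finite type. Each prime $\ell\neq\operatorname{char}k$ provides
finite-dimensional vector spaces $H^i\cs(X,\Q_\ell)$. One expects their
dimensions to be invariants of $X$ alone.

\begin{question}
Do the Betti numbers $h^i\cs(X,\Q_\ell)$ take the same value for all $\ell$?
\end{question}

In characteristic $0$, comparison with singular cohomology gives a positive
answer. For smooth projective varieties over $\bar\F_p$, so does Deligne's
proof of the Weil conjectures \cite{WeilI}. The general case is open; see
\cite{Katz,Ill} for surveys and \cite{Cis} for upper bounds that are
uniform in $\ell$.

Katz \cite[p.~28--29]{Katz} explained how the standard conjectures would
settle the case of the complement of a simple normal crossings divisor in a
smooth projective variety. Van Dobben de Bruyn \cite{vDdB} then identified
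the statement about cycles that is equivalent to the general case. His
proof, with a shortcut due to Zheng \cite[Remark~6.8]{vDdB}, is the only
one we know of. We simplify it in three respects:
\begin{itemize}
\item we use no Bertini theorem and no linkage of cycles;
\item we use no mapping cones of simplicial schemes or topoi, and no
category of motives;
\item we use only three of the six axioms that \cite{vDdB} adds to those of
a Weil cohomology.
\end{itemize}

\begin{thm}[van Dobben de Bruyn]\label{main}
Over $k=\bar\F_p$, each of the following assertions implies the others.
\begin{itemize}
\item[(1)] The kernel of $\cl\colon\CH^*_\Q(X)\to H^*(X,\Q_\ell)$ does not
depend on $\ell$, for any smooth projective $X$.
\item[(2)] The rank of $\alpha_*\colon H^i(X,\Q_\ell)\to H^*(Y,\Q_\ell)$
does not depend on $\ell$, for any smooth projective $X$ and $Y$, any
$\alpha\in\CH^*_\Q(X\times Y)$, and any $i$.
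\item[(3a)] The numbers $h^i\cs(X,\Q_\ell)$ do not depend on $\ell$, for
any separated $X$ of finite type.
\item[(3b)] The numbers $h^i\cs(X,\Q_\ell)$ do not depend on $\ell$, for
any smooth quasi-projective $X$.
\end{itemize}
If the assertions are true over $\bar\F_p$, they are true over all
algebraically closed fields of characteristic $p$. If this happens for
every $p$, they are true over all algebraically closed fields.
\end{thm}

This is \cite[Theorem~1]{vDdB}. We obtain it from Theorem~\ref{equiv} and
Corollary~\ref{fields}. Theorem~\ref{equiv} contains the more general
\cite[Theorem~4.6]{vDdB}, which allows other cohomology theories and also
treats the ranks of proper pullbacks.

For $(1)\Ra(2)$ we keep the idea of \cite[Theorem~5.1]{vDdB}: a rank is
detected by the vanishing of exterior powers, and these are induced by
cycles. We write the cycles down directly.

For $(2)\Ra(3\mathrm a)$, glue two copies of a compactification $\bar X$
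along the boundary. The resulting proper scheme $\tilde X$ satisfies
\[
H^i(\tilde X)=H^i(\bar X)\oplus H^i\cs(X),
\]
compatibly with proper morphisms. Only proper schemes then remain, and for
these we use Deligne's hypercoverings and weights, as \cite{vDdB} does.
Zheng's shortcut also reduces the Betti numbers to the proper case, but it
still needs functorial cones for the ranks of pullbacks. The splitting
above handles both at once. Doubling is an old device in topology and in
relative $K$-theory \cite[\S4]{Mil}.

The largest saving is in $(3\mathrm b)\Ra(1)$. We retain the observation of
\cite[Theorem~7.6]{vDdB} that a Betti number of the complement of two
subvarieties records whether their classes are proportional. In that paper
the subvarieties are found inside $X$, by repeated linkage and refined
Bertini theorems. We look in $X\times\P^{2N-1}$ instead. Up to a unit, a
cycle is a difference $\ch(E_1)-\ch(E_2)$ for subbundles $E_1$ and $E_2$ of
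$\OO_X^N$, and we take the two subvarieties to be $\P(E_1\oplus0)$ and
$\P(0\oplus E_2)$. They are automatically smooth, connected and disjoint.
Passing through vector bundles to get smooth subvarieties is familiar from
the smoothing problem for cycles \cite{KleGr,KV}, and the reformulation of
(1) by Chern characters is noted in \cite[Remark~4.9]{vDdB}.

\subsection*{Outline of the paper}
Section~\ref{sec:weil} lists the axioms and the classical facts about Weil
cohomologies that we use. Section~\ref{sec:statement} states the general
theorem and deals with the change of base field. The three nontrivial
implications occupy Sections~\ref{sec:ranks}, \ref{sec:betti} and
\ref{sec:cycles}, in the order above. No result of \cite{vDdB} is assumed.

\subsection*{Notation and conventions}
The field $k$ is algebraically closed. Schemes over a field are separated
and of finite type, and may be disconnected. We write $\CH^*_\Q$ for the
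Chow ring with rational coefficients. Nothing changes if it is replaced by
a quotient through which the cycle class maps factor. Lower case $h^i$ and
$h^i\cs$ denote dimensions, and $\P(E)$ is the bundle of lines in $E$.

\section{Weil cohomology theories and descent}\label{sec:weil}

\begin{Def}
A \emph{Weil cohomology theory} with coefficients in a field $K$ of
characteristic $0$ is a contravariant functor $H$ from smooth projective
$k$-schemes to finite-dimensional graded-commutative $K$-algebras, with the
usual properties \cite{KleDix}, \cite[Definition~1.1]{vDdB}. It takes
disjoint unions to products, and $H^*(X)$ lies in degrees
$0,\dots,2\dim X$. For connected $X$ there is a trace isomorphism
$\tr_X\colon H^{2\dim X}(X)\to K$ giving Poincar\'e duality. The K\"unneth
formula and the Lefschetz theorems hold. Finally, there are ring
homomorphisms $\cl\colon\CH^*_\Q(X)\to H^{2*}(X)$ compatible with pullback
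and pushforward.
\end{Def}

\begin{Rmk}\label{corr}
A \emph{correspondence} $\alpha\in\CH^*_\Q(X\times Y)$ acts by
$\alpha_*x=\pr_{Y,*}(\pr_X^*x\cdot\cl\alpha)$. It has \emph{degree $r$} if
it has codimension $\dim X'+r$ on $X'\times Y$ for every component $X'$ of
$X$. The following facts are formal \cite[\S1.3]{KleDix}. We have
$\alpha_*=0$ if and only if $\cl\alpha=0$. The action respects composition,
and $(\alpha\times\beta)_*=\alpha_*\otimes\beta_*$. Pullback along a
morphism is the action of its transposed graph, which has degree $0$. A
matrix of correspondences of degree $0$ is a correspondence of degree $0$
between disjoint unions.
\end{Rmk}

\begin{Rmk}\label{chern}
On a smooth projective variety, the Chern character induces an isomorphism
$K_0(X)\otimes\Q\cong\CH^*_\Q(X)$ \cite[Example~15.2.16]{Ful}. So every
cycle has a positive integer multiple of the form $\ch(E)-\ch(F)$ with $E$
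and $F$ vector bundles.
\end{Rmk}

A model over $\F_q$ of an $\bar\F_p$-scheme determines a Frobenius
endomorphism $\phi$, which commutes with all morphisms defined over $\F_q$.
Say that a nonzero polynomial in $\Q[t]$ has \emph{weight $w$} if all its
complex roots have absolute value $q^{w/2}$. Polynomials of different
weights are coprime.

\begin{Thm}[Deligne \cite{WeilI}, Katz--Messing {\cite[Theorem~1]{KM}}]
\label{KM}
Let $X$ be smooth projective over $\bar\F_p$, with a model over $\F_q$. For
each $i$ there is a polynomial $P_i$ of weight $i$ such that $P_i(\phi^*)$
kills $H^i(X)$ for every Weil cohomology theory $H$.
\end{Thm}

The references treat connected $X$. In general, apply them to a power
$\phi^m$ that fixes the components, and substitute $t^m$ for $t$. By the
Chinese remainder theorem, a rational polynomial in $\phi^*$ is then the
projection $H^*(X)\to H^i(X)$ for all $H$ at once \cite[Theorem~2]{KM}. We
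write $\pi_i$ for the resulting correspondence.

An augmented simplicial scheme $X_\bullet\to X$ is a \emph{proper
hypercovering} if each map $X_n\to M_n(X_\bullet)$ is proper and
surjective. Here $M_0(X_\bullet)=X$, and for $n>0$ the scheme
$M_n(X_\bullet)$ is the $n$-th term of the coskeleton over $X$ of
$X_{\leq n-1}$.

\begin{Ax}\label{axioms}
We impose two conditions on a Weil cohomology theory $H$.
\begin{itemize}
\item[(A)] As a functor to graded vector spaces, $H$ extends to a functor
$H\cs$ on all $k$-schemes, contravariant for proper morphisms. A closed
subscheme $Z\subseteq X$ gives an exact sequence
\[
\cdots\to H^i\cs(X\setminus Z)\to H^i\cs(X)\to H^i\cs(Z)\to
H^{i+1}\cs(X\setminus Z)\to\cdots,
\]
natural for pullback along proper morphisms $X'\to X$. We drop the
subscript for proper schemes.
\item[(B)] If $X$ is proper and $X_\bullet\to X$ is a proper hypercovering
by smooth projective schemes, there is a spectral sequence
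\[
E_1^{a,b}=H^b(X_a)\Longrightarrow H^{a+b}(X),
\]
natural in $X_\bullet\to X$, in which $d_1$ is the alternating sum of the
pullbacks along the face maps.
\end{itemize}
\end{Ax}

\begin{Ex}
Condition (A) is (A1) of \cite[Axiom~3.6]{vDdB}, and (B) is (A4) combined
with a special case of (A3). Thus every theory allowed in that paper is
allowed here. For $\ell$-adic cohomology, see
\cite[exp.~XVII,~5.1.16 and exp.~V$^{\mathrm{bis}}$,~4.3.2]{SGA4}. For
crystalline cohomology, extended by rigid cohomology, see \cite[3.1]{Ber}
and \cite[Theorem~4.5.1]{Tsu}.
\end{Ex}

\section{Comparison of two cohomology theories}\label{sec:statement}

Fix two Weil cohomology theories satisfying Axiom~\ref{axioms}, possibly
with different coefficient fields. Call a number or a group of cycles
\emph{independent} if it is the same for both.

\begin{Thm}\label{equiv}
For $k=\bar\F_p$, the following assertions are equivalent.
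\begin{itemize}
\item[(1)] The kernel of $\cl\colon\CH^*_\Q(X)\to H^*(X)$ is independent
for all smooth projective $X$.
\item[(2)] The rank of $\alpha_*\colon H^i(X)\to H^*(Y)$ is independent for
all smooth projective $X$ and $Y$, all correspondences $\alpha$, and all $i$.
\item[(2$'$)] Assertion {\rm(2)} holds for $\alpha$ of degree $0$.
\item[(2$''$)] Assertion {\rm(2)} holds for $\alpha$ of degree $0$ and $X=Y$.
\item[(3)] The rank of $f^*\colon H^i\cs(X)\to H^i\cs(Y)$ is independent
for all proper morphisms $f\colon Y\to X$ of $k$-schemes and all $i$.
\item[(3a)] The numbers $h^i\cs(X)$ are independent for all $k$-schemes $X$.
\item[(3b)] The numbers $h^i\cs(X)$ are independent for all smooth
quasi-projective $X$.
\end{itemize}
\end{Thm}

The list in \cite[Theorem~4.6]{vDdB} also has (2) for homogeneous $\alpha$
of any degree, which lies between (2) and (2$'$). We prove the cycle
\[
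(1)\Ra(2)\Ra(2'')\Ra(2')\Ra(3)\Ra(3\mathrm a)\Ra(3\mathrm b)\Ra(1).
\]
The steps $(2)\Ra(2'')$ and $(3\mathrm a)\Ra(3\mathrm b)$ are special
cases, and $(3)\Ra(3\mathrm a)$ is the case $f=\operatorname{id}$. For
$(2'')\Ra(2')$, regard a correspondence from $X$ to $Y$ as one from
$X\amalg Y$ to itself; its rank does not change. The remaining steps are
Corollaries~\ref{cor:ranks}, \ref{cor:betti} and \ref{cor:cycles}.

The last part of Theorem~\ref{main} is the usual spreading out argument
(cf.\ \cite[Remark~4.8]{vDdB}).

\begin{Cor}\label{fields}
Suppose the assertions of Theorem~\ref{equiv} hold for all pairs of
$\ell$-adic theories over $\bar\F_p$, where $p=\operatorname{char}k$ if
this is positive and $p$ runs over all primes otherwise. Then they hold for
all pairs of $\ell$-adic theories over $k$.
\end{Cor}

\begin{proof}
It is enough to prove (2) and (3), since (1) is the case of (2) with source
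$\Spec k$. Fix two primes $\ell_1,\ell_2$ invertible in $k$. The schemes,
morphisms and bundles involved are defined over $S=\Spec R$ for a finitely
generated subring $R\subseteq k$ containing $1/\ell_1\ell_2$. Every
nonempty open subset of $S$ has an $\bar\F_p$-point, for one of the primes
$p$ in the hypothesis. A morphism of lisse $\Q_\ell$-sheaves on the
connected scheme $S$ has the same rank at all geometric points. So it
suffices, for $\ell=\ell_1,\ell_2$ and after shrinking $S$, to realise the
maps in question as the stalks of such a morphism. Write $a$ and $b$ for
the structure maps to $S$ of the models of $X$ and $Y$.

For (3), take $f^*\colon R^ia_!\Q_\ell\to R^ib_!\Q_\ell$. These sheaves are
constructible and commute with base change \cite[exp.~VI,~2.2]{SGA5}. In
particular they are lisse over a dense open subset.

For (2), we may assume $\alpha=\ch(E)-\ch(F)$ by Remark~\ref{chern}. Spread
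out $E$, $F$ and the components of $X$ and $Y$, with $a$ and $b$ smooth and
projective. The formula for $\alpha_*$ defines a morphism of lisse sheaves
$R^ia_*\Q_\ell\to\bigoplus_rR^{i+2r}b_*\Q_\ell(r)$. It has the required
stalks because Chern classes, cup products and traces commute with base
change.
\end{proof}

\section{Homological equivalence and ranks}\label{sec:ranks}

In this section $k=\bar\F_p$.

\begin{Thm}\label{wedge}
Let $X$ and $Y$ be smooth projective, let $\alpha\in\CH^*_\Q(X\times Y)$,
and fix $i$. For each $n\geq1$ there is a cycle $\gamma_n$ on
$X^n\times Y^n$ such that, in every Weil cohomology theory,
\[
\rk\big(\alpha_*|_{H^i(X)}\big)\geq n\iff\cl(\gamma_n)\neq0.
\]
\end{Thm}

\begin{proof}
For $\sigma\in S_n$, let $T_\sigma$ be the graph of the corresponding
permutation of the factors of $X^n$. Put
\[
\gamma_n=\sum_{\sigma\in S_n}\sgn(\sigma)^{i+1}\,
(\alpha\circ\pi_i)^{\times n}\circ T_\sigma.
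\]
Let $x_1,\dots,x_n\in H^*(X)$ be homogeneous. Then $\gamma_{n,*}$ kills
$x_1\otimes\dots\otimes x_n$ unless all $x_j$ have degree $i$. If they do,
then by graded commutativity $T_\sigma$ permutes them and multiplies by
$\sgn(\sigma)^i$. Hence
\[
\gamma_{n,*}(x_1\otimes\dots\otimes x_n)=\sum_{\sigma\in S_n}\sgn(\sigma)\,
\alpha_*x_{\sigma(1)}\otimes\dots\otimes\alpha_*x_{\sigma(n)}.
\]
This is nonzero exactly when the $\alpha_*x_j$ are linearly independent.
Now use Remark~\ref{corr}.
\end{proof}

\begin{Cor}\label{cor:ranks}
In Theorem~\ref{equiv}, {\rm(1)} implies {\rm(2)}.\qed
\end{Cor}

\section{Ranks and Betti numbers}\label{sec:betti}

We first reduce (3) to morphisms between proper schemes. This step works
over any $k$.

\begin{Lemma}\label{double}
For every proper morphism $f\colon Y\to X$ there are morphisms
$\bar f\colon\bar Y\to\bar X$ and $\tilde f\colon\tilde Y\to\tilde X$ of
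proper $k$-schemes with the following property. In every theory satisfying
{\rm(A)}, there are isomorphisms
\[
H^i(\tilde X)\cong H^i(\bar X)\oplus H^i\cs(X),\qquad
H^i(\tilde Y)\cong H^i(\bar Y)\oplus H^i\cs(Y)
\]
under which $\tilde f^*=\bar f^*\oplus f^*$.
\end{Lemma}

\begin{proof}
By Nagata's theorem \cite[Theorem~4.1]{Con}, $X$ and $Y$ are open in proper
schemes $\bar X$ and $Y'$. The graph of $f$ is closed in $Y'\times X$
because $f$ is proper. Its scheme-theoretic closure
$\bar Y\subseteq Y'\times\bar X$ therefore has a projection
$\bar f\colon\bar Y\to\bar X$ extending $f$, with $\bar f^{-1}(X)=Y$.

Let $I$ be the ideal sheaf of $\bar X\setminus X$, and set
\[
\tilde X=\Spec_{\bar X}\big\{(u,v)\in\OO_{\bar X}\times\OO_{\bar X}:
u-v\in I\big\}.
\]
The structure map $\rho\colon\tilde X\to\bar X$ is finite, so $\tilde X$ is
proper. The two projections define sections of $\rho$, which cover
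$\tilde X$ and meet exactly over $\bar X\setminus X$. The first section $s$
has ideal $0\times I$, and its complement is a copy of $X$. Since
$s^*\rho^*=\operatorname{id}$, the sequence in (A) breaks into short exact
sequences
\begin{equation}\label{split}
0\to H^i\cs(X)\to H^i(\tilde X)\xrightarrow{s^*}H^i(\bar X)\to0,
\end{equation}
split by $\rho^*$.

Define $\tilde Y$ in the same way from the ideal $J=I\cdot\OO_{\bar Y}$.
Then $\bar f$ induces a morphism $\tilde f\colon\tilde Y\to\tilde X$
compatible with the maps $\rho$. As $0\times I$ generates $0\times J$, the
first section of $\tilde X$ pulls back to that of $\tilde Y$. On their
complements $\tilde f$ is $f$. By the naturality in (A), pullback respects
\eqref{split} together with its splitting.
\end{proof}

For proper schemes we need the standard construction of hypercoverings,
carried out for a morphism.

\begin{Lemma}\label{hyper}
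Every morphism $f\colon Y\to X$ of proper $\F_q$-schemes lifts to a
morphism $f_\bullet\colon Y_\bullet\to X_\bullet$ between proper
hypercoverings of $Y$ and $X$ by smooth projective $\F_q$-schemes.
\end{Lemma}

\begin{proof}
Every proper $\F_q$-scheme is the image of a smooth projective one: apply
de Jong's theorem \cite[Theorem~4.1]{dJ} to its irreducible components.
Recall from \cite[\S6.2]{Hdg3} that an augmented simplicial scheme with
terms $X_n=\coprod_{[n]\twoheadrightarrow[m]}N_m$ can be built by choosing,
successively and arbitrarily, morphisms $N_n\to M_n(X_\bullet)$. The
construction is functorial in these choices, and it yields a proper
hypercovering if the chosen morphisms are proper and surjective.

Suppose that $X_\bullet$, $Y_\bullet$ and $f_\bullet$ have been built in
degrees below $n$. The schemes $M_n(X_\bullet)$ and $M_n(Y_\bullet)$ are
finite limits of proper schemes, so they are proper. Choose surjections
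\[
N_n\to M_n(X_\bullet),\qquad
N'_n\to M_n(Y_\bullet)\times_{M_n(X_\bullet)}N_n
\]
with $N_n$ and $N'_n$ smooth projective. Using $N_n$ for $X_\bullet$ and
$N'_n$ for $Y_\bullet$ extends all three to degree $n$.
\end{proof}

\begin{Thm}\label{proper}
Let $k=\bar\F_p$ and assume {\rm(2$'$)}. For every morphism
$f\colon Y\to X$ of proper $k$-schemes, the rank of
$f^*\colon H^i(X)\to H^i(Y)$ is independent.
\end{Thm}

\begin{proof}
Descend $f$ to some $\F_q$, apply Lemma~\ref{hyper}, and extend scalars to
$k$. Frobenius acts on the spectral sequences (B) of $X_\bullet$ and
$Y_\bullet$, and commutes with the map between them.

For a finite-dimensional $K[\phi^*]$-module $M$, let $M_w$ consist of the
elements killed by a polynomial of weight $w$ in $\phi^*$. This is a sum of
primary components of $M$, so the functor $M\mapsto M_w$ is exact. By
Theorem~\ref{KM}, row $b$ of the spectral sequence has weight $b$. It
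follows that $H^i(X)=\bigoplus_wH^i(X)_w$. It also follows that the weight
$w$ part of the spectral sequence has only one nonzero row, so that
$H^i(X)_w\cong E_2^{i-w,w}$. The same holds for $Y$, and these
identifications commute with $f^*$.

It remains to show that for each $w$ and $a$, the chain map
\[
u=f_\bullet^*\colon A^\bullet=H^w(X_\bullet)\longrightarrow
B^\bullet=H^w(Y_\bullet)
\]
has independent rank on $a$-th cohomology. Following
\cite[Corollary~6.5]{vDdB}, consider
\[
\Theta\colon A^a\oplus B^{a-1}\to A^{a+1}\oplus B^a,\qquad
(x,y)\mapsto(dx,\,ux+dy),
\]
where $B^{-1}=0$. The first projection maps $\im\Theta$ onto $\im d_A^a$,
with kernel $u(\ker d_A^a)+\im d_B^{a-1}$. The quotient of this kernel by
$\im d_B^{a-1}$ is the image of $H^a(u)$. Therefore
\[
\rk H^a(u)=\rk\Theta-\rk d_A^a-\rk d_B^{a-1}.
\]
The three maps on the right are matrices of integer combinations of
pullbacks between smooth projective schemes. By Remark~\ref{corr}, each is
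the action on $H^w$ of a degree $0$ correspondence, and the same
correspondence serves for both theories. Their ranks are independent by
(2$'$).
\end{proof}

\begin{Cor}\label{cor:betti}
In Theorem~\ref{equiv}, {\rm(2$'$)} implies {\rm(3)}.
\end{Cor}

\begin{proof}
Lemma~\ref{double} gives $\rk f^*=\rk\tilde f^*-\rk\bar f^*$ in each
degree, and Theorem~\ref{proper} applies to $\tilde f$ and $\bar f$.
\end{proof}

\begin{Rmk}
If $X$ is quasi-projective, we can take $\bar X$ projective. Then
$\tilde X$ is projective too, and $h^i\cs(X)=h^i(\tilde X)-h^i(\bar X)$. So
independence of the Betti numbers of projective schemes implies (3b), and
may be added to the list in Theorem~\ref{equiv}.
\end{Rmk}

\section{Betti numbers and homological equivalence}\label{sec:cycles}

Here $k$ is any algebraically closed field. Let $X$ be a connected smooth
projective $k$-scheme, and let $\alpha\in\CH^m_\Q(X)$ with $m>0$.

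\begin{Lemma}\label{pair}
There are a connected smooth projective scheme $P$ and two disjoint smooth
connected closed subschemes $Z_1,Z_2\subseteq P$ of equal dimension with
the following property. In every Weil cohomology theory, the span of
$\cl(Z_1)$ and $\cl(Z_2)$ has dimension $1$ if $\cl(\alpha)=0$, and
dimension $2$ otherwise.
\end{Lemma}

\begin{proof}
After scaling $\alpha$, write $\alpha=\ch(E)-\ch(F)$ by Remark~\ref{chern}.
Since $m>0$, the two bundles have the same rank $r$. Adding $\OO_X$ to
both, we may assume $r\geq1$. Choose a line bundle $L$ such that
$E_1=E\otimes L$ and $E_2=F\otimes L$ have globally generated duals. For
large $N$, both are then subbundles of $\OO_X^N$. Embed $E_1$ in the first
summand of $\OO_X^N\oplus\OO_X^N$ and $E_2$ in the second. The quotients
$Q_j=\OO_X^{2N}/E_j$ have rank $s=2N-r$, and
\[
\ch(Q_2)-\ch(Q_1)=\ch(L)\cdot\alpha.
\]
The class $\ch(L)$ is a unit. Moreover, for bundles of a given rank, the
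Chern classes and the components of the Chern character are universal
rational polynomials in each other. Hence
\begin{equation}\label{newton}
\cl(\alpha)=0\iff\cl c_i(Q_1)=\cl c_i(Q_2)\text{ for all }i.
\end{equation}

Put $P=X\times\P^{2N-1}$ and $Z_j=\P(E_j)\subseteq P$. These are disjoint
$\P^{r-1}$-bundles over $X$, of codimension $s$ in $P$. The subscheme $Z_j$
is the zero scheme of the composite $\OO_P(-1)\to\OO_P^{2N}\to Q_j$, so its
class is the top Chern class of $Q_j\otimes\OO_P(1)$
\cite[Example~3.2.17]{Ful}. With $\xi=c_1(\OO_P(1))$, this reads
\[
[Z_j]=\xi^s+c_1(Q_j)\,\xi^{s-1}+\dots+c_s(Q_j).
\]
As $s\leq2N-1$, the K\"unneth formula shows that the classes of
$1,\xi,\dots,\xi^s$ are linearly independent over $H^*(X)$. Thus $\cl(Z_1)$
and $\cl(Z_2)$ are nonzero. Both are monic in $\xi$, so they are
proportional if and only if all their coefficients agree. By
\eqref{newton}, this means that $\cl(\alpha)=0$.
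\end{proof}

\begin{Thm}\label{detect}
With $P$ and $Z_j$ as in Lemma~\ref{pair}, let $Z=Z_1\amalg Z_2$,
$U=P\setminus Z$ and $d=\dim Z$. In every theory satisfying {\rm(A)},
\[
h^{2d+1}\cs(U)-h^{2d+1}(P)=
\begin{cases}1&\text{if }\cl(\alpha)=0,\\0&\text{if }\cl(\alpha)\neq0.
\end{cases}
\]
\end{Thm}

\begin{proof}
Since $Z$ is smooth projective of dimension $d$, we have $H^{2d+1}(Z)=0$,
and the traces identify $H^{2d}(Z)$ with $K^2$. So (A) gives an exact
sequence
\[
H^{2d}(P)\to K^2\to H^{2d+1}\cs(U)\to H^{2d+1}(P)\to0.
\]
By compatibility of cycle classes with pushforward, the first map is
\[
x\mapsto\big(\tr_P(x\cdot\cl Z_1),\ \tr_P(x\cdot\cl Z_2)\big).
\]
By Poincar\'e duality, its rank is the dimension of the span of $\cl(Z_1)$
and $\cl(Z_2)$. Lemma~\ref{pair} now gives the formula.
\end{proof}

\begin{Cor}\label{cor:cycles}
Over any algebraically closed field, {\rm(3b)} implies {\rm(1)}.
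\end{Cor}

\begin{proof}
We may assume that $X$ is connected. The kernel of $\cl$ is graded and is
zero in codimension $0$. In positive codimension, Theorem~\ref{detect}
decides whether a cycle lies in the kernel from Betti numbers of the smooth
quasi-projective schemes $U$ and $P$, which were constructed without
reference to $H$.
\end{proof}

This completes the proof of Theorem~\ref{equiv}, and with it that of
Theorem~\ref{main}.

\end{document}
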